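\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[$BT_1$ group schemes in Jacobians]
{A short proof that every $BT_1$ group scheme appears in a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11G20, 14H40, 14L15; Secondary 14F40, 14G17}

\keywords{Jacobian, Fermat curve, fiber product, group scheme,
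Dieudonn\'e module}

\begin{abstract}
  Let $k$ be an algebraically closed field of characteristic $p>0$.  A
  theorem of Pries and Ulmer says that each $BT_1$ group scheme over
  $k$, polarized or not, is a direct factor of the $p$-torsion of the
  Jacobian of an explicit curve over $\Fp$, and it bounds the genus in
  the indecomposable case.  We give a short proof which treats all
  primes alike.  Every indecomposable $BT_1$ group scheme occurs in a
  Fermat Jacobian, and the curve $t^{d^i}+y_i^d=1$ $(1\le i\le m)$
  supplies $m$ copies of the $p$-torsion of the Fermat Jacobian of
  degree $d$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, and curves over $k$ are smooth, projective, and irreducible.
The kernel of multiplication by $p$ on a $p$-divisible group over $k$
is called a \emph{$BT_1$ group scheme}.  It is \emph{polarized} if it
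comes with a pairing whose associated form on the Dieudonn\'e module
is alternating and non-degenerate \cite[\S9]{Oort01}.  The example of
interest here is $\Jac(C)[p]$ for a curve $C$, with the pairing given
by the principal polarization of the Jacobian.

The main theorem of Pries and Ulmer \cite[Thm.~1.1]{PU22} realizes
every $BT_1$ group scheme as a direct factor of $\Jac(C)[p]$ for an
explicit curve $C$ over $\Fp$.  Our aim is to give a simpler proof of
all three parts of that theorem.  For $d\ge3$ prime to $p$ and
$m\ge1$, consider the curves over $\Fp$ with affine models
\[\CC_d:\quad z^d=s(1-s)\qquad\text{and}\qquad
  \XX_{d,m}:\quad t^{d^i}+y_i^d=1\quad(1\le i\le m).\]
We prove the theorem in the following form.

\begin{thm}\label{thm:main}
  Let $G$ be a $BT_1$ group scheme over $k$.  Choose $m\ge1$ and
  $n\ge3$ so that $G$ is a direct sum of at most $m$ indecomposable
  group schemes, each of rank $p^\lambda$ for some $\lambda$ dividing
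  $n$.  Let $C=\XX_{p^n-1,m}$.
\begin{enumerate}
\item $G$ is a direct factor of $\Jac(C)[p]$.
\item If $G$ is polarized, then $G$, with its pairing, is an
  orthogonal direct factor of $\Jac(C)[p]$.
\item Let $p^\ell$ be the rank of $G$.  If $G$ is indecomposable and
  $\ell>1$, or if $G$ is indecomposable as a polarized group scheme
  and $\ell>2$, then \textup{(1)} and \textup{(2)} also hold for
  $C=\CC_{p^\ell-1}$, which has genus at most $(p^\ell-2)/2$.
\end{enumerate}
\end{thm}

Here a polarized group scheme counts as indecomposable when it has no
non-trivial orthogonal decomposition.

The proof, completed in Section~\ref{s:proof}, has two steps.  First,
every indecomposable $BT_1$ group scheme, including $\Z/p\Z$ and
$\mu_p$, occurs at least once in the Jacobian of a Fermat curve
(Proposition~\ref{prop:once}).  Second, the $m$ evident maps from
$\XX_{d,m}$ to the Fermat curve of degree $d$ split off $m$ copies of
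the $p$-torsion of its Jacobian (Proposition~\ref{prop:copies}).

In \cite{PU22}, repeated factors are sought inside a single Fermat
Jacobian, by perturbing $p$-adic digits so as to produce a prescribed
power of a word.  The room for such perturbations depends on $p$, and
the argument divides accordingly.  It uses $\CC_d$ when $p>3$, the
full Fermat curve when $p\le3$, a special check when $p=3$, and, when
$p=2$, a fiber product with an Artin--Schreier curve which is ordinary
by a theorem of Subrao.  Our second step removes the need for
perturbations and hence for any distinction between primes, and we
compute the cohomology of only one curve.  This step also closes a gap
at $p=2$ in the arXiv version of \cite{PU22}; see
Remark~\ref{rem:p=2}.  (All our references to \cite{PU22} are to that
version.)

Like Pries and Ulmer, we rely on classical theorems of Kraft, Oort,
and Oda, which are stated below.  We also take three ideas from their
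paper: the treatment of polarizations in Lemma~\ref{lemma:pol}, the
description of Fermat Jacobians in Proposition~\ref{prop:orbits}, and
the use of the digits $0$ and $p-1$ in Proposition~\ref{prop:once}(1).
Each is proved here in full.

\section{Groups, modules, and words}

\subsection{$BT_1$ modules}
A \emph{$BT_1$ module} is a finite-dimensional $k$-vector space with a
$p$-linear operator $F$ and a $p^{-1}$-linear operator $V$ such that
$\Ker F=\im V$ and $\Ker V=\im F$.  The contravariant Dieudonn\'e
functor $G\mapsto M(G)$ is an anti-equivalence from $BT_1$ group
schemes to $BT_1$ modules.  It takes rank $p^\lambda$ to dimension
$\lambda$ and Cartier duality to the duality $M\mapsto M^*$; see
\cite[Ch.~III]{Fontaine77}.  These modules have finite length, so the
Krull--Schmidt theorem applies to them.

\subsection{The Kraft classification}
A \emph{word of length $\lambda$} is a sequence
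$w=(u_j)_{j\in\Z/\lambda\Z}$ of letters $u_j\in\{f,v\}$.  It is
\emph{primitive} if its least period is $\lambda$.  Let $M(w)$ be the
$BT_1$ module with basis $(e_j)_{j\in\Z/\lambda\Z}$ and
\begin{align*}
  Fe_j&=e_{j+1},& Ve_{j+1}&=0&&\text{if $u_j=f$,}\\
  Fe_j&=0,& Ve_{j+1}&=e_j&&\text{if $u_j=v$.}
\end{align*}
The two words of length $1$ give the modules of $\Z/p\Z$ and $\mu_p$.
The following is due to Kraft \cite{Kraft75}; see also
\cite[\S2]{Moonen01}.

\begin{thm}[Kraft]\label{thm:Kraft}
  The map $w\mapsto M(w)$ is a bijection from primitive words, up to
  translation of the index, to isomorphism classes of indecomposable
  $BT_1$ modules.  If $w$ consists of $e$ repetitions of $w'$, then
  $M(w)\cong M(w')^e$.
\end{thm}

\subsection{Polarizations}
A \emph{polarization} of a $BT_1$ module is a non-degenerate
alternating form satisfying $\langle Fx,y\rangle=\langle x,Vy\rangle^p$.
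A module with a polarization is self-dual.  The converse comes from
\cite[\S\S2, 5, 9]{Oort01}.

\begin{thm}[Oort]\label{thm:Oort}
  A self-dual $BT_1$ module has a polarization, and any two of its
  polarizations differ by an automorphism of the module.
\end{thm}

As observed in \cite[\S6.4]{PU22}, this lets one ignore pairings when
looking for direct factors.

\begin{lemma}\label{lemma:pol}
  Let $M$ and $H$ be polarized $BT_1$ modules.  If $M$ is isomorphic
  as a module to a direct summand of $H$, then it is isomorphic as a
  polarized module to an orthogonal direct summand of $H$.
\end{lemma}

\begin{proof}
  Write $H\cong M\oplus M'$.  Dualizing gives
  $H\cong M\oplus (M')^*$, so $M'$ is self-dual by Krull--Schmidt.  By
  Theorem~\ref{thm:Oort}, $M'$ has a polarization, and the orthogonal
  sum of $M$ and $M'$ is isomorphic to $H$ as a polarized module.
\end{proof}

\section{Fermat Jacobians}
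In this section, we find one copy of each indecomposable $BT_1$ group
scheme in the Jacobian of a Fermat curve.

\subsection{Oda's theorem}
For a curve $C$, there is an exact sequence
\[0\to H^0(C,\Omega^1_C)\to H^1_{dR}(C)\to H^1(C,\OO_C)\to0\]
whose outer terms are dual to one another.  Oda
\cite[\S5, Cor.~5.11]{Oda69} identifies $H^1_{dR}(C)$ with the $BT_1$
module $M(\Jac(C)[p])$, compatibly with automorphisms of $C$, in such
a way that
\begin{equation}\label{eq:Oda}
  \Ker F=\im V=H^0(C,\Omega^1_C).
\end{equation}

\subsection{Cohomology of Fermat curves}
Let $d\ge3$ be prime to $p$, let $\FF_d$ be the smooth plane curve
with affine equation $x^d+y^d=1$, and write $J=\Jac(\FF_d)$ and
$H=H^1_{dR}(\FF_d)$.  The group $\mu_d^2$ acts on $\FF_d$ by scaling
$x$ and $y$.  Its order is prime to $p$, so $H$ is the direct sum of
the eigenspaces $H_\tau$, for $\tau=(a,b)\in(\Z/d\Z)^2$, on which
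$(\zeta_1,\zeta_2)$ acts as $\zeta_1^a\zeta_2^b$.

Let $T\subset(\Z/d\Z)^2$ be the set of pairs for which $a$, $b$, and
$a+b$ are all non-zero.  We represent its elements by integers
$0<a,b<d$, and we give $(a,b)$ the \emph{letter} $v$ if $a+b<d$ and
the letter $f$ if $a+b>d$.  Multiplication by $p$ permutes $T$.  If
the orbit of $\tau$ has size $\lambda$, then the letters of the pairs
$p^j\tau$, for $j\in\Z/\lambda\Z$, form a word $w_\tau$.  The next
result is \cite[Thm.~5.9]{PU22}.

\begin{prop}\label{prop:orbits}
  We have $H=\bigoplus_{\tau\in T}H_\tau$.  For each $\tau\in T$, the
  sum of the eigenspaces indexed by the orbit of $\tau$ is a direct
  summand of the module $H$, and it is isomorphic to $M(w_\tau)$.
\end{prop}

\begin{proof}
  By adjunction, the forms $x^{a-1}y^{b-d}\,\mathrm{d}x$ with $a,b>0$
  and $a+b<d$ are a basis of $H^0(\FF_d,\Omega^1)$.  So the characters
  in this space are the $\tau\in T$ with letter $v$, each occurring
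  once.  Those in its dual are their negatives, namely the $\tau\in T$
  with letter $f$.  This gives the decomposition and shows that
  $H_\tau$ is a line for each $\tau\in T$.

  Semilinearity gives $FH_\tau\subset H_{p\tau}$ and
  $VH_{p\tau}\subset H_\tau$, so each orbit yields a direct summand.
  Now apply \eqref{eq:Oda}.  If $\tau$ has letter $f$, then
  $F:H_\tau\to H_{p\tau}$ is bijective and $VH_{p\tau}=0$.  If $\tau$
  has letter $v$, then $FH_\tau=0$ and $V:H_{p\tau}\to H_\tau$ is
  bijective.  In either case, $F$ or $V^{-1}$ is a $p$-linear
  bijection $H_\tau\to H_{p\tau}$.  Composing these maps around an
  orbit of size $\lambda$ gives a $p^\lambda$-linear bijection of the
  line $H_\tau$, which fixes some $e_0\ne0$ because $k$ is
  algebraically closed.  The successive images $e_j$ of $e_0$ satisfy
  the relations defining $M(w_\tau)$.
\end{proof}

\begin{prop}\label{prop:once}
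  Let $d=p^n-1$ with $n\ge2$.
  \begin{enumerate}
  \item If $w$ is a primitive word whose length $\lambda>1$ divides
    $n$, then $w=w_\tau$ for some $\tau\in T$ of the form $(a,a)$.  In
    particular, $M(w)$ is a direct summand of $H$.
  \item If $n\ge3$, then $\Z/p\Z$ and $\mu_p$ are direct factors of
    $J[p]$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Write $w=(u_j)$.  Put $c_j=0$ if $u_j=v$ and $c_j=p-1$ if
  $u_j=f$, and consider the real numbers
  $\theta_j=\sum_{i\ge0}c_{j+i}\,p^{-i-1}$.  Both letters occur in
  $w$, so
  \begin{equation}\label{eq:shift}
    0<\theta_j<1\qquad\text{and}\qquad p\theta_j=c_j+\theta_{j+1}.
  \end{equation}
  Thus $p^n\theta_j\equiv\theta_{j+n}=\theta_j$ modulo $\Z$.  It
  follows that $a_j=d\theta_j$ is an integer and that
  $a_{j+1}\equiv pa_j\pmod d$.  Moreover, \eqref{eq:shift} gives
  $\theta_j<1/p\le1/2$ if $u_j=v$, and $\theta_j>1-1/p\ge1/2$ if
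  $u_j=f$.  So $(a_j,a_j)$ lies in $T$ and has letter $u_j$.  These
  pairs form the orbit of $\tau=(a_0,a_0)$.  The size of this orbit
  divides $\lambda$ and is a period of $w$, so it equals $\lambda$,
  and $w_\tau=w$.

  (2) Each pair in the orbit of $(1,p)$ consists of two distinct
  members of the list $1,p,\dots,p^{n-1}$.  As $n\ge3$, their sum is
  less than $1+p+\dots+p^{n-1}\le d$, so every letter in this orbit is
  $v$.  Hence $V$ is bijective on the corresponding summand of $H$.
  The associated direct factor of $J[p]$ therefore has \'etale Cartier
  dual, so it is $\mu_p^r$ for some $r>0$.  Since $J[p]$ is self-dual,
  $(\Z/p\Z)^r$ is a direct factor too.
\end{proof}

\section{Fiber products}
In this section, we pass from one copy of $J[p]$ to $m$ copies.

\begin{prop}\label{prop:copies}
  Let $d\ge3$ be prime to $p$ and let $m\ge1$.  The equations of
  $\XX_{d,m}$ define a geometrically irreducible curve over $\Fp$, and
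  $\Jac(\FF_d)[p]^m$ is a direct factor of $\Jac(\XX_{d,m})[p]$.
\end{prop}

\begin{proof}
  Let $K_0=k(t)$ and $K_i=K_{i-1}[y_i]/(y_i^d+t^{d^i}-1)$.  Suppose
  that $K_{i-1}$ is a field, and let $\xi\in k^\times$ have order
  $d^i$.  The functions $1-t^{d^j}$ with $j<i$ do not vanish at $\xi$,
  so $K_{i-1}/K_0$ is unramified over $t=\xi$.  Hence $1-t^{d^i}$ has
  a simple zero at each place of $K_{i-1}$ over $\xi$, and $K_i$ is a
  field by Eisenstein's criterion.  By induction, $K_m$ is a field of
  degree $d^m$ over $k(t)$.  As the equations have coefficients in the
  perfect field $\Fp$, this proves the first claim.

  For $1\le i\le m$, define
  \[\phi_i:\XX_{d,m}\to\FF_d\qquad\text{by}\qquad
    (x,y)=(t^{d^{i-1}},y_i).\]
  The function $x$ has degree $d$ on $\FF_d$ and its pull-back has
  degree $d^{m+i-1}$, so $\deg\phi_i=d^{m+i-2}$.  Consider the
  homomorphisms
  \[J^m\xrightarrow{\ \sum_j\phi_j^*\ }\Jac(\XX_{d,m})
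    \xrightarrow{\ (\phi_{i*})_i\ }J^m.\]
  It suffices to show that their composition, which has matrix
  $(\phi_{i*}\phi_j^*)$, is an automorphism of $J[p]^m$.  The diagonal
  entries are the integers $\deg\phi_i$, which are prime to $p$.

  Let $\psi=\phi_{i*}\phi_j^*$ with $i\ne j$.  For $\zeta\in\mu_d$,
  let $\gamma_\zeta$ be the automorphism of $\XX_{d,m}$ which
  multiplies $y_i$ by $\zeta$ and fixes the other coordinates, and let
  $\rho_\zeta(x,y)=(x,\zeta y)$ on $\FF_d$.  Then
  $\phi_i\gamma_\zeta=\rho_\zeta\phi_i$ and
  $\phi_j\gamma_\zeta=\phi_j$, so
  \[\rho_{\zeta*}\psi=\phi_{i*}\gamma_{\zeta*}\phi_j^*=\psi.\]
  On the other hand, $\sum_\zeta\rho_{\zeta*}=0$ on $J$, because it
  sends a divisor of degree zero to the pull-back of a divisor of
  degree zero on the $x$-line.  Thus $d\cdot\psi=0$, and $\psi$
  vanishes on $J[p]$.
\end{proof}

\subsection{Related work}
Splitting the Jacobian of a fiber product up to isogeny is a standard
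technique; see \cite{KaniRosen89} and \cite[\S5]{HRV}.  The curves
$\XX_{d,m}$ are chosen so that the equations lie over $\Fp$ and all
degrees are prime to $p$.  A fiber product of two curves is used in
\cite[\S6.7]{PU22} to adjoin copies of $\Z/2\Z$ and $\mu_2$.  The
eigenspace decomposition for Fermat curves is classical
\cite{Weil76}, and their $p$-ranks, which are the subject of
Proposition~\ref{prop:once}(2), are studied in
\cite{KodamaWashio88} and \cite{Gonzalez97}.

Prym--Tyurin varieties give another route to direct factors of
Jacobians, indicated in \cite[Rem.~6.9]{PU22} and developed by Achter
and Casalaina-Martin \cite[\S7.4]{ACM}.  Their Lemma~7.3 treats the
$p^r$-torsion, for all $r$, of a principally polarized abelian variety
of dimension less than $p$.  It does not provide explicit equations
over $\Fp$ or the bound in Theorem~\ref{thm:main}(3).

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

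\subsection{Proof of part (3)}
Let $d=p^\ell-1$.  The function $s$ makes $\CC_d$ a tame cover of the
line of degree $d$, branched only over $0$, $1$, and $\infty$.  By
Riemann--Hurwitz, its genus $g$ satisfies $2g-2\le-2d+3(d-1)$, that
is, $g\le(p^\ell-2)/2$.

Define $\pi:\FF_d\to\CC_d$ by $(s,z)=(x^d,xy)$.  This map has degree
at most $d$ and is invariant under
$\Delta=\{(\zeta,\zeta^{-1})\mid\zeta\in\mu_d\}$, so it is the
quotient by $\Delta$.  The relations $\pi_*\pi^*=d$ and
$\pi^*\pi_*=\sum_{\delta\in\Delta}\delta_*$ identify $\Jac(\CC_d)[p]$
with the image of the idempotent $d^{-1}\sum_\delta\delta_*$ on
$J[p]$.  Its Dieudonn\'e module is therefore
$H^\Delta=\bigoplus_aH_{(a,a)}$.  By Theorem~\ref{thm:Kraft} and
Propositions~\ref{prop:orbits} and~\ref{prop:once}(1), every
indecomposable $BT_1$ module whose dimension exceeds $1$ and divides
$\ell$ is a direct summand of $H^\Delta$.  Together with
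Lemma~\ref{lemma:pol}, this settles the case where $G$ is
indecomposable.

Now let $G$ be indecomposable as a polarized group scheme, with
$\ell>2$, and choose an indecomposable summand $N$ of the module
$M(G)$.  Put $N'=N$ if $N\cong N^*$, and $N'=N\oplus N^*$ otherwise.
By Krull--Schmidt, a self-dual module which has $N$ as a summand also
has $N'$ as a summand.  Since $N'$ is self-dual,
Theorem~\ref{thm:Oort} and Lemma~\ref{lemma:pol} make it an orthogonal
summand of $M(G)$, and so $M(G)\cong N'$.  In particular, $\dim N$ is
$\ell$ or $\ell/2$, so it exceeds $1$ and divides $\ell$.  Hence $N$,
and therefore $N'$, is a summand of the self-dual module $H^\Delta$.
Lemma~\ref{lemma:pol} takes care of the pairing.  \qed

\subsection{Proof of parts (1) and (2)}
Let $d=p^n-1$.  By Theorem~\ref{thm:Kraft} and
Proposition~\ref{prop:once}, each indecomposable factor of $G$ is a
direct factor of $J[p]$.  So $G$ is a direct factor of $J[p]^m$, which
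is a direct factor of $\Jac(\XX_{d,m})[p]$ by
Proposition~\ref{prop:copies}.  This proves (1), and (2) follows by
Lemma~\ref{lemma:pol}.  \qed

\begin{rem}
  One curve serves for all $BT_1$ group schemes of rank at most $p^r$:
  take $m=r$ and any $n\ge3$ divisible by $1,\dots,r$.  The curve
  $\XX_{d,m}$ is a tame cover of the $t$-line of degree $d^m$,
  branched only over the $d^m$-th roots of unity, so its genus is less
  than $d^{2m}/2$.  For decomposable $G$, the genus can exceed that of
  the curve used in \cite{PU22}, and we do not determine the
  complement of $G$ in $\Jac(\XX_{d,m})[p]$.
\end{rem}

\begin{rem}\label{rem:p=2}
  When $p=2$, Fermat curves alone cannot supply all multiplicities.
  Let $d\ge3$ be odd, and suppose that the letters alternate along an
  orbit $(a_j,b_j)$ in $T$.  We have
  \[a_{j+1}+b_{j+1}=2(a_j+b_j)-\nu_jd,\]
  where $\nu_j\in\{0,1,2\}$ counts the entries of $(a_j,b_j)$ greater
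  than $d/2$.  Passing from $v$ to $f$ forces $\nu_j=0$, and passing
  from $f$ to $v$ forces $\nu_j=2$.  So the binary digits of $a_0/d$
  and $b_0/d$ agree and alternate, and the orbit is
  $\{(d/3,d/3),(2d/3,2d/3)\}$.  By Proposition~\ref{prop:orbits} and
  Theorem~\ref{thm:Kraft}, $M(fv)$ occurs at most once in $H$.

  This module is $M(E[2])$ for a supersingular elliptic curve $E$, so
  $E[2]^2$ is not a direct factor of the $2$-torsion of any Fermat
  Jacobian.  It is thus a counterexample to Theorem~6.6(2) in the
  arXiv version of \cite{PU22}, on which the proof there for $p=2$
  depends.  The statement of \cite[Thm.~1.1]{PU22} is unaffected, as
  Theorem~\ref{thm:main} shows.
\end{rem}

\end{document}
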